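\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\mIGC}{({\mm}{\sf IGC})_{\epsilon}}
\newcommand{\Mink}{\mathcal{M}}
\newcommand{\Hc}{\mathscr{H}^{\text{\rm cod-}1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of heat content asymptotics]{A short proof of the first-order heat content asymptotics on \texorpdfstring{$\RCD(K,N)$}{RCD(K,N)} spaces}
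\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Caputo--Rossi expansion of the heat content of a bounded open set in an $\RCD(K,N)$ space, under the same hypotheses and with the same remainder. We pair the Dirichlet heat flow with the error function of the distance from the boundary and integrate by parts. The original statement needs one correction: the first-order coefficient is the inner Minkowski content, which can exceed the perimeter. We characterize the sets for which the two agree, and so obtain the original formula in every case in which it is true.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the first-order heat content asymptotics of Caputo and Rossi \cite{CR}. We begin with the classical problem. For a bounded open subset $\Omega$ of a complete Riemannian manifold, let $u_t$ solve the heat equation in $\Omega$ with initial value $1$ and boundary value $0$. The integral $Q_\Omega(t)$ of $u_t$ is called the heat content. When $\partial\Omega$ is smooth,
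\[
Q_\Omega(t)={\rm Vol}(\Omega)-\sqrt{\frac{4t}{\pi}}\,{\rm Area}(\partial\Omega)+O(t),\qquad\text{as }t\to0^+.
\]
Expansions of this kind go back to \cite{vdBD,vdBLG} in Euclidean space and to \cite{vdBG} on manifolds. Savo \cite{S98,S01} obtained them from a heat equation on the half-line, by integrating over the superlevel sets of the distance from $\partial\Omega$. His method was carried to sub-Riemannian manifolds in \cite{RR} and to $\RCD(K,N)$ spaces in \cite{CR}. We know of no other proof in the latter setting.

\subsubsection*{\texorpdfstring{$\RCD$}{RCD} spaces}
An $\RCD(K,N)$ space is a metric measure space $(\X,\sfd,\mm)$ with linear heat flow which has, in a synthetic sense, Ricci curvature at least $K$ and dimension at most $N$; see \cite{AGS,Gig}. For the expansion we need only first-order calculus, the identity $|\nabla \sfd_A|=1$ outside a closed set $A$, and the Laplacian comparison theorem for $\sfd_A:=\sfd(\cdot,A)$.

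\subsubsection*{The heat content and main results}
Let $\Omega\subset\X$ be open and bounded, let $u_t$ be the Dirichlet heat flow of $\chi_\Omega$, and set
\[
Q_\Omega(t):=\int_\Omega u_t\,\d\mm,\qquad \delta:=\sfd(\cdot,\X\setminus\Omega).
\]
We assume throughout that $\partial\Omega\ne\emptyset$, since otherwise $Q_\Omega\equiv\mm(\Omega)$. On $\overline\Omega$ the function $\delta$ agrees with the signed distance from $\partial\Omega$ used in \cite{CR}. Given $\epsilon>0$, the \emph{measured interior geodesic condition} $\mIGC$ of \cite{CR} asks that $\mm$-a.e.\ point of $\{0<\delta<\epsilon\}$ lie on a curve $\gamma\colon[0,1]\to\X$ with
\[
\gamma_0\in\partial\Omega\qquad\text{and}\qquad\delta(\gamma_1)={\rm length}(\gamma)\ge\epsilon.
\]
Under this condition the distributional Laplacian of $\delta$ on $\{0<\delta<\epsilon\}$ is a function $\Delta\delta$, cf.\ Proposition \ref{prop:lap}.

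\begin{theorem}[First-order asymptotics]\label{thm:main}
Let $K\in\R$ and $N\in(1,\infty)$. Suppose that $\Omega$ is a bounded open subset of an $\RCD(K,N)$ space whose boundary satisfies $\mIGC$. Then the inner Minkowski content
\[
\Mink(\Omega):=\lim_{r\to0^+}\frac{\mm(\{0<\delta<r\})}{r}
\]
exists and is finite. If $\Delta\delta\in L^{1+\rho}(\{0<\delta<\epsilon\})$ for some $\rho>0$, then
\begin{equation}\label{eq:main}
Q_\Omega(t)=\mm(\Omega)-\sqrt{\frac{4t}{\pi}}\,\Mink(\Omega)+O\Big(t^{\frac{2(1+\rho)-1}{2(1+\rho)}}\Big),\qquad\text{as }t\to0^+.
\end{equation}
With no integrability assumption on $\Delta\delta$, the expansion holds with remainder $o(\sqrt t)$.
\end{theorem}

The hypotheses and the remainder in \eqref{eq:main} are those of \cite[Thm.\ 1.1]{CR}.\footnote{Statements and numbering from \cite{CR} refer to the arXiv version of December 2022.} There, however, the coefficient is $\Per(\Omega)$, and \emph{in that form the statement is false}.

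\begin{example}\label{ex:line}
In $\R$, let $\Omega_-=(-1,0)$, $\Omega_+=(0,1)$ and $\Omega=\Omega_-\cup\Omega_+$. All three sets satisfy $\mIGC$ with $\epsilon=1/4$, have $\Delta\delta=0$ on $\{0<\delta<\epsilon\}$, and have perimeter $2$. Since $Q_\Omega=Q_{\Omega_-}+Q_{\Omega_+}$, the expansion with the perimeter cannot hold for all three. Here $\Mink(\Omega)=4$: heat escapes on both sides of the origin, a point that the perimeter ignores.
\end{example}

The discrepancy arises in the proof of \cite[Thm.\ 6.5]{CR}, where a derivative computed in \cite[Prop.\ 5.4]{CR} for almost every $r>0$ is evaluated at $r=0$. Our second result says exactly when the perimeter is the right coefficient. We write $\partial^e\Omega$ for the essential boundary and $\Hc$ for the codimension-one Hausdorff measure.

\begin{theorem}[The first-order coefficient]\label{thm:per}
Let $\Omega$ be a bounded open subset of an $\RCD(K,N)$ space whose boundary satisfies $\mIGC$. Then $\Per(\Omega)\le\Mink(\Omega)$, with equality if and only if
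\begin{equation}\label{eq:cond}
\Hc(\partial\Omega\setminus\partial^e\Omega)=0.
\end{equation}
\end{theorem}

Thus, under the hypotheses of \cite[Thm.\ 1.1]{CR}, the formula stated there is true if and only if \eqref{eq:cond} holds. An exterior ball of any radius at each boundary point is sufficient, cf.\ Remark \ref{rmk:cond}.

\subsubsection*{Strategy of the proof}
We flatten $\delta$ away from the boundary and obtain a function $\eta$ whose Laplacian $g$ is integrable on $\Omega$, with $\int_\Omega g\,\d\mm=-\Mink(\Omega)$. Then we consider
\[
s\longmapsto\int_\Omega(1-u_{t-s})\,{\rm erf}\Big(\frac{\eta}{2\sqrt s}\Big)\,\d\mm,\qquad s\in(0,t),
\]
which goes from $\mm(\Omega)-Q_\Omega(t)$ to $0$. An integration by parts shows that its derivative is $-\Mink(\Omega)/\sqrt{\pi s}$, up to an error controlled by H\"older's inequality. Every test function lies in $W^{1,2}_0(\Omega)$, so no boundary integral appears.

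This argument dispenses with the main tools of \cite{CR}: Kac's principle, domain monotonicity, the coarea formula, the mean value lemma, the half-line problem with a rough source, good cut-off functions, quasi-continuous traces and the non-branching theorem. We do not use the disintegration of $\mm$ either, except in that it underlies the proof in \cite{CM} of the Laplacian comparison, on which \cite{CR} also relies. No result of \cite{CR} is used.

\subsubsection*{Final comments}
Several of the ideas have precedents. The identity in Proposition \ref{prop:formula} is a truncated version of Savo's formula for the heat content \cite{S98,S01}, which is also the basis of \cite{CR}. What we add is a direct derivation, by the usual device of pairing a forward solution with a backward one. The error function is the classical half-space model for $u_t$. Applying the Laplacian comparison to two functions with constant sum is an idea familiar from the splitting theorem \cite{CG}; see also \cite{CM}. In $\R^n$, the gap between one-sided Minkowski content and perimeter is studied in \cite{ACV,Vil}, and condition \eqref{eq:cond} is the hypothesis of the approximation theorem of \cite{Sch}. Regularizing $\chi_\Omega$ by the heat flow, as we do for Theorem \ref{thm:per}, is standard on $\RCD$ spaces; see \cite{BPS}.

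\subsection*{Structure of the paper}
Section \ref{sec:prel} lists the known results that we use. Section \ref{sec:lap} treats the Laplacian of $\delta$, and Section \ref{sec:asym} proves Theorem \ref{thm:main}. Theorem \ref{thm:per} is proved in Section \ref{sec:per}.

\section{Preliminaries}\label{sec:prel}

From now on $(\X,\sfd,\mm)$ is an $\RCD(K,N)$ space with $K\in\R$, $N\in(1,\infty)$ and, as usual, ${\rm supp}\,\mm=\X$. The letter $C$ denotes positive constants that depend only on the space, on $\Omega$ and on $\epsilon$.

\subsection{Calculus on \texorpdfstring{$\RCD(K,N)$}{RCD(K,N)} spaces}
The space $\X$ is proper, geodesic and locally uniformly doubling \cite{Stu}, and it supports a local Poincar\'e inequality \cite{Raj}. We use freely the locality, chain rule and Leibniz rule for gradients; see \cite{GP}. By \cite{Che}, for a Lipschitz function $f$ the norm $|\nabla f|$ equals the slope $\lip f$ $\mm$-a.e. The $1$-Lipschitz function $\delta$ decreases at unit speed along a shortest path from a point of $\Omega$ to $\X\setminus\Omega$, so
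\begin{equation}\label{eq:eik}
|\nabla\delta|=1\qquad\mm\text{-a.e.\ in }\Omega.
\end{equation}
We write $\Lip_c(V)$ for the Lipschitz functions with compact support in an open set $V$.

\begin{theorem}[Laplacian comparison, {\cite[Cor.\ 4.16]{CM}}]\label{thm:comp}
There is a constant $c=c(K,N)$ such that, for every non-empty closed set $A\subset\X$ and every $0\le f\in\Lip_c(\X\setminus A)$,
\[
-\int\la\nabla f,\nabla\sfd_A\ra\,\d\mm\le c\int f\,\Big(1+\frac1{\sfd_A}\Big)\,\d\mm.
\]
\end{theorem}

This is a weakened form of the usual bound $(N-1)\kappa\coth(\kappa\,\sfd_A)$, where $\kappa>0$ and $K\ge-(N-1)\kappa^2$.

\subsection{The Dirichlet heat flow}
The space $W^{1,2}_0(\Omega)$ is the closure of $\Lip_c(\Omega)$ in the Hilbert space $W^{1,2}(\X)$. By the Leibniz rule it is stable under multiplication by bounded Lipschitz functions. It contains every Lipschitz function $f$ vanishing outside $\Omega$, because $(f-\frac1n)^+-(f+\frac1n)^-$ belongs to $\Lip_c(\Omega)$ and converges to $f$.

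The form $\int\la\nabla f,\nabla h\ra\,\d\mm$ with domain $W^{1,2}_0(\Omega)$ is a Dirichlet form on $L^2(\Omega)$, and $u_t$ is the image of $\chi_\Omega$ under its semigroup. By the spectral theorem, $t\mapsto u_t\in L^2(\Omega)$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. For $t>0$ we have $u_t\in W^{1,2}_0(\Omega)$ and
\begin{equation}\label{eq:heat}
\int_\Omega f\,\partial_tu_t\,\d\mm=-\int_\Omega\la\nabla f,\nabla u_t\ra\,\d\mm,\qquad\forall\,f\in W^{1,2}_0(\Omega).
\end{equation}
The Markov property gives $0\le u_t\le1$. For these facts see \cite[Secs.\ 1.3, 1.4 and 3.1]{FOT}.

\subsection{Sets of finite perimeter}\label{sec:prelper}
This subsection is needed only for Theorem \ref{thm:per}. For $V$ open, $\Per(\Omega,V)$ is the infimum of $\liminf_n\int_V\lip f_n\,\d\mm$ over locally Lipschitz functions $f_n\to\chi_\Omega$ in $L^1_{loc}(V)$. If $\Per(\Omega):=\Per(\Omega,\X)$ is finite, then $\Per(\Omega,\cdot)$ extends to a Borel measure \cite{Mir}. The set $\partial^e\Omega$ consists of the points at which both $\Omega$ and $\X\setminus\Omega$ have positive upper density, and
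\[
\Hc(A):=\lim_{R\to0^+}\inf\Big\{\sum_i\frac{\mm(B_{r_i}(x_i))}{r_i}\ :\ A\subset\bigcup_iB_{r_i}(x_i),\ r_i\le R\Big\}.
\]
Let $p_t$ be the heat kernel of $\X$ and put $v_t(x):=\int_{\X\setminus\Omega}p_t(x,y)\,\d\mm(y)$. When $\Per(\Omega)<\infty$, the following facts hold.
\begin{itemize}
\item[(P1)] The measure $\Per(\Omega,\cdot)$ is concentrated on $\partial^e\Omega$, and $\X\setminus\Omega$ has positive lower density at $\Hc$-a.e.\ point of $\partial^e\Omega$. See \cite[Thms.\ 5.3 and 5.4]{Amb}, and \cite[Sec.\ 2]{BNP} for the formulation on locally doubling spaces.
\item[(P2)] The functions $v_t\colon\X\to[0,1]$ are Lipschitz and tend to $\chi_{\X\setminus\Omega}$ in $L^1_{loc}$ as $t\to0^+$ \cite{AGS,AGMR}. They satisfy the Bakry--\'Emery estimate $\int|\nabla v_t|\,\d\mm\le e^{-Kt}\,\Per(\Omega)$ \cite{Sav,GH}.
\item[(P3)] By the Gaussian lower bound for $p_t$ \cite{JLZ}, we have $\mm(B_{\sqrt t}(x)\setminus\Omega)\le C\,v_t(x)\,\mm(B_{\sqrt t}(x))$ for all $x\in\X$ and $t\in(0,1]$.
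\end{itemize}

\section{The Laplacian of the distance function}\label{sec:lap}

In the rest of the paper $\partial\Omega$ satisfies $\mIGC$. We set $U:=\{0<\delta<\epsilon\}$ and $F:=\{\delta\ge\epsilon\}$. On $U$, both $\delta$ and $\epsilon-\delta$ turn out to be distance functions, so Theorem \ref{thm:comp} gives a bound on each side.

\begin{proposition}\label{prop:lap}
We have $\delta+\sfd_F=\epsilon$ on $\overline U$. Moreover, there is a function $\Delta\delta$ on $U$ such that
\begin{equation}\label{eq:two}
-c\Big(1+\frac1{\epsilon-\delta}\Big)\le\Delta\delta\le c\Big(1+\frac1\delta\Big)
\end{equation}
and $\int\la\nabla f,\nabla\delta\ra\,\d\mm=-\int f\,\Delta\delta\,\d\mm$ for every $f\in\Lip_c(U)$.
\end{proposition}

\begin{proof}
Let $x\in U$ lie on a curve as in $\mIGC$, parametrized by arc length. Since $\delta$ is $1$-Lipschitz and its total increase along $\gamma$ equals the length of $\gamma$, we have $\delta(\gamma_s)=s$ for all $s$. Hence $x=\gamma_{\delta(x)}$ and $\gamma_\epsilon\in F$, so $\sfd_F(x)\le\epsilon-\delta(x)$. The opposite inequality holds because $\delta$ is $1$-Lipschitz. Such points $x$ have full measure in $U$ and are therefore dense in $\overline U$. This proves the first claim.

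Let $T(f):=-\int\la\nabla f,\nabla\delta\ra\,\d\mm$, and call $b_-$ and $b_+$ the lower and upper bounds in \eqref{eq:two}. Theorem \ref{thm:comp}, applied with $A=F$ and with $A=\X\setminus\Omega$, gives
\[
\int f\,b_-\,\d\mm\le T(f)\le\int f\,b_+\,\d\mm,\qquad\text{for }0\le f\in\Lip_c(U).
\]
By the Riesz theorem, $T-b_-\mm$ is a non-negative Radon measure on $U$, and it is bounded above by $(b_+-b_-)\mm$. The Radon--Nikodym theorem concludes the proof.
\end{proof}

\begin{remark}
In \cite[Thm.\ 6.5]{CR}, integrability is required of the regular part of the distributional Laplacian of $\delta$, that is, of the density of its absolutely continuous part. By Proposition \ref{prop:lap}, on $U$ this is the function $\Delta\delta$.
\end{remark}

Put $a:=\epsilon/3$. Fix a smooth function $\psi$ on $[0,\infty)$ with $0\le\psi'\le1$, such that $\psi(r)=r$ for $r\le a$ and $\psi'(r)=0$ for $r\ge2a$. Define
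\[
\eta:=\psi(\delta),\qquad g:=\psi'(\delta)\,\Delta\delta+\psi''(\delta)\ \text{ on }U,\qquad g:=0\ \text{ on }F.
\]
The function $\eta$ is $1$-Lipschitz, positive in $\Omega$ and zero outside. By \eqref{eq:eik}, $|\nabla\eta|=1$ $\mm$-a.e.\ on $\{0<\eta<a\}$. By \eqref{eq:two}, $g$ is locally bounded in $\Omega$ and $g\ge-C$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
We have $g\in L^1(\Omega)$ and
\begin{equation}\label{eq:ibp}
\int_\Omega\la\nabla f,\nabla\eta\ra\,\d\mm=-\int_\Omega fg\,\d\mm,\qquad\forall\,f\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
Moreover, $\Mink(\Omega)$ exists and equals $-\int_\Omega g\,\d\mm$.
\end{lemma}

\begin{proof}
For $f\in\Lip_c(\Omega)$, identity \eqref{eq:ibp} follows from \eqref{eq:eik} and Proposition \ref{prop:lap}, applied to $f\psi'(\delta)\in\Lip_c(U)$.

Take $f_n:=\min\{(n\delta-1)^+,1\}\in\Lip_c(\Omega)$. Both $f_n$ and $\eta$ are non-decreasing functions of $\delta$, so \eqref{eq:ibp} gives $\int f_ng\,\d\mm\le0$. Since $f_n\uparrow1$ in $\Omega$ and $g\ge-C$, monotone convergence yields $g\in L^1(\Omega)$.

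Given a bounded $f\in W^{1,2}_0(\Omega)$, approximate it in $W^{1,2}(\X)$ and $\mm$-a.e.\ by functions in $\Lip_c(\Omega)$, and truncate these at $\pm\|f\|_\infty$. The truncations are bounded in $W^{1,2}(\X)$ and converge to $f$ boundedly $\mm$-a.e., hence also weakly in $W^{1,2}(\X)$. Thus both sides of \eqref{eq:ibp} pass to the limit.

Finally, for $r\le a$, test \eqref{eq:ibp} with $\phi_r:=\min\{\delta/r,1\}$. By dominated convergence,
\[
\frac{\mm(\{0<\delta<r\})}{r}=-\int_\Omega\phi_r\,g\,\d\mm\longrightarrow-\int_\Omega g\,\d\mm,\qquad\text{as }r\to0^+.\qedhere
\]
\end{proof}

\section{First-order asymptotics}\label{sec:asym}

For $s>0$, define
\[
k_s(r):=\frac{e^{-r^2/(4s)}}{\sqrt{\pi s}},\qquad w_s:=\int_0^\eta k_s(r)\,\d r={\rm erf}\Big(\frac{\eta}{2\sqrt s}\Big).
\]
Then $w_s\in W^{1,2}_0(\Omega)$, $0\le w_s\le1$, and $w_s\to1$ pointwise in $\Omega$ as $s\to0^+$. With a prime denoting the derivative in $r$,
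\begin{equation}\label{eq:w}
\nabla w_s=k_s(\eta)\nabla\eta,\qquad\partial_sw_s=k_s'(\eta).
\end{equation}
The failure of $w_s$ to solve the heat equation is measured by
\[
R_s:=k_s(\eta)\,g-k_s'(\eta)\,(1-|\nabla\eta|^2).
\]
Both $rk_s(r)$ and $r^2k_s'(r)$ are bounded functions of $r/\sqrt s$. Hence $k_s$ and $k_s'$ are bounded on $[a,\infty)$, uniformly in $s$. Since $|\nabla\eta|=1$ on $\{0<\eta<a\}$, we get, for all $s>0$,
\begin{equation}\label{eq:R}
k_s(\eta)(1-|\nabla\eta|^2)\le C\qquad\text{and}\qquad|R_s|\le k_s(\eta)|g|+C\qquad\mm\text{-a.e.\ in }\Omega.
\end{equation}

\begin{proposition}[Representation of the heat content]\label{prop:formula}
For every $t>0$,
\[
\mm(\Omega)-Q_\Omega(t)=\sqrt{\frac{4t}{\pi}}\,\Mink(\Omega)+\int_0^t\int_\Omega(1-u_{t-s})\,R_s\,\d\mm\,\d s.
\]
\end{proposition}

\begin{proof}
The double integral converges absolutely, by \eqref{eq:R} and the bound $k_s\le(\pi s)^{-1/2}$. The function $G(s):=\int_\Omega(1-u_{t-s})\,w_s\,\d\mm$ is $C^1$ on $(0,t)$, with
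\[
G(0^+)=\mm(\Omega)-Q_\Omega(t),\qquad G(t^-)=0.
\]
Fix $s\in(0,t)$ and abbreviate $u=u_{t-s}$, $k=k_s(\eta)$, $k'=k_s'(\eta)$. By \eqref{eq:heat} and \eqref{eq:w},
\[
G'(s)=\int_\Omega\big(-k\,\la\nabla u,\nabla\eta\ra+(1-u)\,k'\big)\,\d\mm.
\]
Consider $f:=(1-u)k-k_s(0)$. This function is bounded, and it lies in $W^{1,2}_0(\Omega)$ because $k-k_s(0)$ and $uk$ do. It satisfies
\[
\la\nabla f,\nabla\eta\ra=-k\,\la\nabla u,\nabla\eta\ra+(1-u)\,k'\,|\nabla\eta|^2.
\]
Therefore Lemma \ref{lem:ibp} gives
\[
G'(s)=-\int_\Omega fg\,\d\mm+\int_\Omega(1-u)\,k'\,(1-|\nabla\eta|^2)\,\d\mm
=-\frac{\Mink(\Omega)}{\sqrt{\pi s}}-\int_\Omega(1-u)\,R_s\,\d\mm.
\]
Integrating over $(0,t)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:ibp} shows that $\Mink(\Omega)$ exists and is finite. Set $I(s):=\int_\Omega k_s(\eta)|g|\,\d\mm$. By Proposition \ref{prop:formula}, \eqref{eq:R} and $0\le u_{t-s}\le1$,
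\begin{equation}\label{eq:err}
\Big|Q_\Omega(t)-\mm(\Omega)+\sqrt{\frac{4t}{\pi}}\,\Mink(\Omega)\Big|\le\int_0^tI(s)\,\d s+Ct.
\end{equation}
By dominated convergence, $\sqrt{\pi s}\,I(s)=\int_\Omega e^{-\eta^2/(4s)}|g|\,\d\mm\to0$ as $s\to0^+$. So the right-hand side of \eqref{eq:err} is $o(\sqrt t)$.

Now let $\Delta\delta\in L^p(U)$ with $p=1+\rho$, so that $g\in L^p(\Omega)$. Using \eqref{eq:R}, and then \eqref{eq:ibp} with $f=w_s$, we find
\[
\int_\Omega k_s(\eta)\,\d\mm\le C+\int_\Omega k_s(\eta)|\nabla\eta|^2\,\d\mm=C-\int_\Omega w_s\,g\,\d\mm\le C+\|g\|_{L^1}.
\]
H\"older's inequality and the bound $k_s\le(\pi s)^{-1/2}$ now give
\[
I(s)\le\Big(\int_\Omega k_s(\eta)|g|^p\,\d\mm\Big)^{\frac1p}\Big(\int_\Omega k_s(\eta)\,\d\mm\Big)^{1-\frac1p}\le C\,\|g\|_{L^p}\,s^{-\frac1{2p}}.
\]
Hence the right-hand side of \eqref{eq:err} is $O(t^{1-\frac1{2p}})$, which is \eqref{eq:main}.
\end{proof}

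\section{Perimeter and inner Minkowski content}\label{sec:per}

For $r\le a$ and $\phi_r=\min\{\delta/r,1\}$, let
\[
\sigma_r:=|\nabla\phi_r|\,\mm=\frac1r\,\chi_{\{0<\delta<r\}}\,\mm.
\]
These measures live on the compact set $\overline\Omega$, and their masses tend to $\Mink(\Omega)$. So, along a sequence $r\to0^+$ that we now fix, they converge weakly to a measure $\sigma$ on $\partial\Omega$ of mass $\Mink(\Omega)$.

\begin{lemma}\label{lem:sigma}
The measure $\sigma$ has the following properties:
\begin{itemize}
\item[i)] $\Per(\Omega)<\infty$ and $\Per(\Omega,\cdot)\le\sigma$;
\item[ii)] $\int f\,\d\sigma\le\int_\Omega(|\nabla f|+Cf)\,\d\mm$ for every bounded Lipschitz function $f\ge0$;
\item[iii)] $C^{-1}\sigma(A)\le\Hc(A)\le C\sigma(A)$ for every Borel set $A\subset\partial\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Since $\phi_r\to\chi_\Omega$ in $L^1$, we have $\Per(\Omega,V)\le\liminf\sigma_r(V)\le\sigma(\overline V)$ for every open set $V$. Shrinking $V$ to a compact set proves the inequality for compact sets, and inner regularity extends it to Borel sets.

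ii) Test \eqref{eq:ibp} with $f\phi_r$, and recall that $|\nabla\eta|\le1$ and $g\ge-C$. This gives
\[
\int f\,\d\sigma_r=-\int_\Omega\phi_r\big(\la\nabla f,\nabla\eta\ra+fg\big)\,\d\mm\le\int_\Omega(|\nabla f|+Cf)\,\d\mm,
\]
and we let $r\to0^+$.

iii) For $x\in\X$ and $R\le1$, apply ii) to $f=(2-\sfd(x,\cdot)/R)^+$. By doubling, $\sigma(B_R(x))\le C\,\mm(B_R(x))/R$. This proves the first inequality.

For the second, let $x\in\partial\Omega$ and $0<r\le a$. Proposition \ref{prop:lap} gives $\sfd_F(x)=\epsilon$. On a shortest path from $x$ to $F$, the point $y$ at distance $r/2$ from $x$ therefore has $\delta(y)\ge r/2$. So $B_{r/2}(y)\subset B_r(x)\cap\Omega$, and by doubling
\begin{equation}\label{eq:density}
\mm(B_{2r}(x))\le C\,\mm(B_r(x)\cap\Omega)=Cr\,\sigma_r(B_r(x)).
\end{equation}
Let $A\subset\partial\Omega$ be compact and let $\{x_i\}$ be a maximal $2r$-separated subset of $A$. The balls $B_{2r}(x_i)$ cover $A$ and the balls $B_r(x_i)$ are disjoint, so
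\[
\sum_i\frac{\mm(B_{2r}(x_i))}{2r}\le C\,\sigma_r(\{\sfd_A\le R\}),\qquad\text{whenever }r\le R.
\]
Letting $r\to0^+$ and then $R\to0^+$, we obtain $\Hc(A)\le C\sigma(A)$. In particular $\Hc(\partial\Omega)<\infty$, and inner regularity extends the inequality to Borel sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Item i) of Lemma \ref{lem:sigma} gives $\Per(\Omega)\le\Mink(\Omega)$. If equality holds, then $\sigma=\Per(\Omega,\cdot)$. By (P1) this measure is concentrated on $\partial^e\Omega$, and \eqref{eq:cond} follows from iii).

Conversely, assume \eqref{eq:cond}. Let $v_t$ be as in Section \ref{sec:prelper}, and let $t\to0^+$ along a sequence. By iii), (P1) and (P3),
\begin{equation}\label{eq:pos}
\liminf_{t\to0^+}v_t>0\qquad\sigma\text{-a.e.}
\end{equation}
Fix $\theta\in(0,1)$ and set $f_t:=\min\{v_t/\theta,1\}$. By locality and (P2),
\[
\theta\int|\nabla f_t|\,\d\mm+\int|\nabla(v_t-\theta)^+|\,\d\mm=\int|\nabla v_t|\,\d\mm\le e^{-Kt}\,\Per(\Omega).
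\]
We have $(v_t-\theta)^+\to(1-\theta)(1-\chi_\Omega)$ in $L^1_{loc}$. So, by the definition of perimeter, the second integral has lower limit at least $(1-\theta)\Per(\Omega)$. It follows that $\limsup_t\int|\nabla f_t|\,\d\mm\le\Per(\Omega)$. Since $f_t\to0$ in $L^1(\Omega)$, Fatou's lemma and ii) give
\[
\sigma\Big(\Big\{\liminf_{t\to0^+}v_t>\theta\Big\}\Big)\le\liminf_{t\to0^+}\int f_t\,\d\sigma\le\Per(\Omega).
\]
Letting $\theta\to0^+$ and using \eqref{eq:pos}, we conclude that $\Mink(\Omega)\le\Per(\Omega)$.
\end{proof}

\begin{remark}\label{rmk:cond}
By \eqref{eq:density}, $\Omega$ has positive lower density at every boundary point. Hence $\partial\Omega\setminus\partial^e\Omega$ is the set of boundary points at which $\Omega$ has density one. If every boundary point admits an exterior ball, this set is empty, by the argument for \eqref{eq:density} applied to that ball.

On the other hand, the assumption $\Omega={\rm int}\,\overline\Omega$ does not imply \eqref{eq:cond}. Take a smooth function $\varphi\colon\mathbb S^1\to[0,1]$ whose zero set $Z$ is nowhere dense and has positive length, and let
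\[
\Omega:=\{|x|<1\}\cup\{1+\varphi(x/|x|)<|x|<3\}\subset\R^2.
\]
This set is the interior of its closure. It is a disjoint union of two smooth domains, so for small $\epsilon$ it satisfies $\mIGC$ with $\Delta\delta$ bounded. But it has density one at every point of $Z$, and therefore $\Per(\Omega)<\Mink(\Omega)$.
\end{remark}

\end{document}
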